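\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bL}{\mathbb L}
\newcommand{\bU}{\mathbb U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\mS}{\mathfrak S}
\newcommand{\mh}{\mathfrak h}
\newcommand{\h}{{\vec h}}
\newcommand{\g}{{\vec g}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\Vh}{V_{\vec h}^{-1/2}}

\title{The least upper function for $\bL_p$-norms\\ of kernel-type Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

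\begin{document}
\maketitle

\begin{abstract}
Let $\xi_\h$ be white noise smoothed by a kernel with a location-dependent multi-bandwidth $\h$. We construct an explicit upper function for $\|\xi_\h\|_p$, $1\le p<\infty$, that is valid simultaneously for all measurable bandwidths and at any prescribed level. Up to a constant factor, it is the least upper function that depends only on the distribution of $\h$. We also find the exact asymptotics: almost surely, and uniformly in $\h$, the supremum of the norm over the rearrangements of $\h$ is equivalent to the value of a non-random optimal coupling problem. These results strengthen the three theorems of Lepski (2016) and show that the upper functions found there are not of optimal order.
\end{abstract}

\section{Introduction}

Let $W$ be a Gaussian white noise on $\bR^d$, $d\ge1$, defined on a probability space $(\mathfrak X,\mathfrak A,\bP)$. Fix $b>0$, $1\le p<\infty$ and $q\ge1$. Let $\mu$ be the uniform probability measure on $D=(-b,b)^d$. We write $\|\cdot\|_p$ for the norm of $\bL_p(D,\mu)$ and $\|\cdot\|$ for that of $\bL_2(\bR^d)$. Vectors are multiplied and divided coordinate by coordinate, and $|\s|=\sum_j|s_j|$ for a multi-index $\s$. The letters $c,C$ denote positive constants that depend only on $b,d,p,q$ and the kernel $K$, and may change from line to line.

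\paragraph{Collection of random variables.}
For $u\in\bU=(0,e^{-2}]^d$ and $x\in\bar D$ put $V_u=\prod_ju_j$, $L_u=\ln(1/V_u)$ and
\[
\xi_u(x)=V_u^{-1}\int K\Big(\frac{t-x}{u}\Big)W(\rd t),\qquad \eta_u(x)=V_u^{1/2}\xi_u(x).
\]
We use a version that is continuous in $(u,x)$; it exists under Assumption \ref{a} below. A \emph{bandwidth} is a Borel map $\h:D\to\bU$, and $\mS$ is the set of all bandwidths. Set $\xi_\h(x)=\xi_{\h(x)}(x)$ and $V_\h(x)=V_{\h(x)}$. The \emph{law} of $\h$ is the measure $\mu\circ\h^{-1}$. If $\g$ and $\h$ have the same law, we write $\g\sim\h$ and call $\g$ a \emph{rearrangement} of $\h$.

\paragraph{Objectives.}
A non-random map $\Psi$ is an \emph{upper function of level $\alpha$} on a collection of bandwidths if
\begin{equation}\label{obj}
\bE\Big\{\sup_{\h\in\mathrm H}\big[\|\xi_\h\|_p-\Psi(\h)\big]_+\Big\}^q\le\alpha^q
\end{equation}
for every countable subset $\mathrm H$ of the collection. Bandwidths with $\Psi(\h)=\infty$ are left out of the supremum. Throughout, $0<\alpha\le e^{-2}$.

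For constant bandwidths, inequalities of this kind were obtained by \citet{GL} and \citet{L13}. Variable bandwidths were treated by \citet{L16}, and the results were applied to adaptive estimation in \citet{L15}. We follow the statements and numbering of the 2013 preprint of \citet{L16}. There the coordinates of $\h$ take values in a net $\{\mh e^{-s},\,s\in\mathbb N\}$, and three upper functions are found.
\begin{itemize}
\item Theorem 1 gives $C\|\Vh\sqrt{|\ln(\alpha V_\h)|}\|_p$ for all such bandwidths.
\item Theorem 2, the main result, gives $\inf_rC_2(r,\tau,\cL)\|\Vh\|_{rp/(r-p)}$ for product kernels. The $\tau$-th powers of the measures of the level sets of $\h$ must have sum at most $\cL$, where $\tau<1$. The norm must not exceed a number $\cA$ whose size is restricted in terms of $\mh$ and $\tau$.
\item Theorem 3 gives $\inf_rC_2^*(r)\|\Vh\|_{p+1/r}$ for isotropic bandwidths, smooth kernels and $p\le2$.
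\end{itemize}
That paper conjectures that the first function cannot be improved for arbitrary collections, and that the minimum of the first two is sharp on the classes of its Theorem 2. We know of no later improvement.

Each of these functions depends on $\h$ only through its law. Our aim is to find the least upper function with this property, on the whole of $\mS$. This leads us to the random variables
\[
M(\h)=\sup_{\g\sim\h}\|\xi_\g\|_p .
\]
The supremum may be restricted to a non-random countable set. Indeed, the rearrangements of $\h$ form a separable space for convergence in measure, and $\g\mapsto\|\xi_\g\|_p$ is lower semicontinuous by Fatou's lemma.

Two ideas come from other areas. Weights of the form $\sqrt{\ln(n/k)}$ for the $k$ largest of $n$ Gaussian variables are familiar from model selection and sparse regression; see \citet{BM} and \citet{BLT}. The maximal expectation of a process at a random index with prescribed law was introduced by \citet{F}. \citet{Liu} expressed it as a limit of expected suprema over sequences of a fixed type, using independent copies of a process with a finite index set; see also \citet{vH}. Theorem \ref{t2} below is a counterpart of this principle for one realization of the noise. It is uniform in the law of the index and covers infinitely many scales.

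\paragraph{Assumption imposed on the kernel $K$.}
\begin{assumption}\label{a}
The function $K$ is bounded, vanishes outside $[-a,a]^d$, and satisfies $\|K\|=1$. For some $\gamma\in(0,1]$ and $C_K>0$,
\[
\|K(y+\theta\,\cdot)-K\|\le C_K\big(|y|+|\theta-\mathbf 1|\big)^\gamma
\]
whenever $y,\theta\in\bR^d$ and $|y|+|\theta-\mathbf 1|\le1/2$, where $\mathbf 1=(1,\dots,1)$.
\end{assumption}
This assumption is in force everywhere below. The condition $\|K\|=1$ is only a normalization. Up to it, the assumption covers all compactly supported Lipschitz kernels, hence all kernels of \citet{L16}, and also the indicator of a cube.

\paragraph{Organization of the paper.}
Section \ref{s2} states the results, compares them with the earlier ones and gives two examples. The theorems are proved in Section \ref{s3}. The remaining proofs are in the Appendix.

\section{Main results}\label{s2}

\subsection{Anisotropic case. Optimal order}

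Divide $\bU$ into the \emph{cells} $Q_\s=\prod_j(e^{-s_j-1},e^{-s_j}]$, $\s\in\{2,3,\dots\}^d$. For $\h\in\mS$ put
\[
v_\s=e^{-|\s|},\qquad m_\s=\mu\{x:\h(x)\in Q_\s\},\qquad \ell_\s=\ln\frac{e}{m_\s\vee v_\s},
\]
and let $\ell_\h(x)=\ell_\s$ when $\h(x)\in Q_\s$. If $\h$ takes values in the net, the $m_\s$ are the measures of its level sets. Define
\[
\psi(\h)=\Big\|\Vh\sqrt{\ell_\h}\Big\|_p,\qquad
\sigma(\h)=1\vee\sup_\s v_\s^{-1/2}(m_\s\wedge v_\s)^{1/p},
\]
\[
\Psi_\alpha(\h)=\psi(\h)+\sigma(\h)\sqrt{|\ln\alpha|}.
\]
Note that $\sigma(\h)\le C\|\Vh\|_p\le C\psi(\h)$, and that $\sigma\equiv1$ when $p\le2$.

\begin{theorem}\label{t1}
There are constants $c,C$ such that the following holds for every $\alpha\le e^{-2}$.

\noindent 1) $C\Psi_\alpha$ is an upper function of level $\alpha$ on $\mS$.

\noindent 2) Let $\h\in\mS$, and let $\Psi$ be any upper function of level $\alpha$ on $\{\g:\g\sim\h\}$. Then
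\[
\sup_{\g\sim\h}\Psi(\g)+2\alpha\ge c\,\Psi_\alpha(\h).
\]
\end{theorem}

$\mathbf 1^0.$ The lower bound holds for each law separately, so it applies to every collection that is closed under rearrangement. A supremum over some family is needed in it, because for one fixed bandwidth $\|\xi_\h\|_p$ is only of order $\|\Vh\|_p$.

$\mathbf 2^0.$ Since $\ell_\s\le1+|\s|$, we always have $\Psi_\alpha(\h)\le C\|\Vh\sqrt{|\ln(\alpha V_\h)|}\|_p$. This recovers Theorem 1 of \citet{L16}.

$\mathbf 3^0.$ The same paper asks whether a multiple of $\|\Vh\|_p$ can be an upper function on a large collection. On a collection closed under rearrangement, this happens if and only if $\Psi_\alpha(\h)/\|\Vh\|_p$ is bounded there.

\subsection{Anisotropic case. Exact asymptotics}

Put
\begin{equation}\label{Phi}
\Phi(\h)=\sup_U\Big\{\bE\Big[V_U^{-p/2}\Big(|\eta_U(0)|\wedge\sqrt{2L_U}\Big)^p\Big]\Big\}^{1/p}.
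\end{equation}
The supremum is over all couplings of the process $(\eta_u(0))_{u\in\bU}$ with a random vector $U$ that has the law of $\h$. Thus $\Phi$ is non-random and involves the field at one point only. Set
\[
\delta(\h)=\frac{\ln\ln(\Phi(\h)+e^e)}{\ln(\Phi(\h)+e^e)},
\]
with $\delta(\h)=0$ if $\Phi(\h)=\infty$.

\begin{theorem}\label{t2}
There is a finite random variable $R$ such that almost surely, for all $\h\in\mS$,
\[
\big|M(\h)-\Phi(\h)\big|\le R\,\delta(\h)\Phi(\h)\quad\text{if }\Phi(\h)<\infty,
\qquad M(\h)=\infty\quad\text{if }\Phi(\h)=\infty .
\]
\end{theorem}

Taking $U$ independent of $W$ shows that $\Phi(\h)\ge c\|\Vh\|_p$. Hence $M(\h)/\Phi(\h)\to1$ almost surely as $\mh\to0$, uniformly over all bandwidths with values in $(0,\mh]^d$ and finite $\Phi$. The next result relates $\Phi$ to the explicit function $\psi$.

\begin{proposition}\label{p1}
For all $\h\in\mS$ we have $c\psi(\h)\le\Phi(\h)\le C\psi(\h)$. Moreover, for every $\e\in(0,1)$ there is $C_\e$ such that, whenever $\|\Vh\|_p<\infty$,
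\[
(\sqrt2-\e)\psi(\h)-C_\e\|\Vh\|_p\le\Phi(\h)\le\sqrt2\,\psi(\h)+C\|\Vh\|_p .
\]
\end{proposition}

In particular, $\Phi(\h)/\psi(\h)\to\sqrt2$ whenever $\psi(\h)/\|\Vh\|_p\to\infty$. Theorem \ref{t2} also gives the exact leading term in \eqref{obj}.

\begin{theorem}\label{t3}
There is a constant $C$ such that the following holds for every $\alpha\le e^{-2}$.

\noindent 1) $(1+C\delta)\Phi+C\sigma\sqrt{\ln(\sigma/\alpha)}$ is an upper function of level $\alpha$ on $\mS$.

\noindent 2) Any upper function $\Psi$ of level $\alpha$ on $\{\g:\g\sim\h\}$ satisfies
\[
\sup_{\g\sim\h}\Psi(\g)+2\alpha\ge\big(1-C\delta(\h)\big)\Phi(\h).
\]
\end{theorem}

The two bounds are asymptotically equal when $\sigma\sqrt{\ln(\sigma/\alpha)}=o(\Phi)$. For $p\le2$ this means only that $|\ln\alpha|=o(\Phi^2)$, and there is no condition on the bandwidth. When this relation fails, Theorem \ref{t1} still gives the order of the least upper function in \eqref{obj}, but we do not determine its exact constant.

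\subsection{Functional classes of bandwidths and the isotropic case}

A bandwidth is \emph{isotropic} if its $d$ coordinates coincide.

\begin{corollary}\label{c1}
Let $r>p$ and $V_\h\le v\le1$.

\noindent 1) If $\sum_\s m_\s^\tau\le\cL$ for some $\tau\in(0,1)$, then
\[
\Psi_\alpha(\h)\le C\Big[\sqrt{r/(1-\tau)}\;\cL^{1/r}+v^{1/(r\vee2)}\sqrt{|\ln\alpha|}\Big]\,\|\Vh\|_{\frac{rp}{r-p}}.
\]
2) If $\h$ is isotropic, then, with $C_r$ depending also on $r$,
\[
\Psi_\alpha(\h)\le \Big[C_r+Cv^{1/(r\vee2)}\sqrt{|\ln\alpha|}\Big]\,\|\Vh\|_{\frac{rp}{r-p}}.
\]
For $p\le2$, the factor $v^{1/(r\vee2)}$ may be replaced by $v^{1/2}$ in both assertions.
\end{corollary}

$\mathbf 1^0.$ Take $v=\mh^d$, $r\ge2$ and $|\ln\alpha|=\exp\big(2\sqrt{2d|\ln\mh|}\big)$. Then $v^{2/r}|\ln\alpha|\le e^r$, so for fixed $\tau$ and $\cL$ the bracket in the first assertion is $O(e^{r/2})$. The constant $C_2(r,\tau,\cL)$ of \citet{L16} is at least $ce^r$. We thus recover Theorem 2 of that paper without the net, the product structure of $K$, or any condition involving $\cA$. The factor $\cA$ also disappears from the level.

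$\mathbf 2^0.$ The exponent $rp/(r-p)$ decreases to $p$ as $r\to\infty$. The second assertion therefore extends the form of upper function in Theorem 3 of that paper from $p\le2$ to all $p$, for kernels that need not be smooth.

\subsection{Examples}

\paragraph{Isotropy cannot be dropped.}
Let $d\ge2$ and $k\ge3$. Let $\h$ take each of the values $(e^{-i},e^{i-2k},e^{-2},\dots,e^{-2})$, $2\le i\le k+1$, on a set of measure $1/k$. Then $V_\h$ is a constant $V$, and $\psi(\h)=V^{-1/2}\sqrt{\ln(ek)}$. By Theorem \ref{t2} and Proposition \ref{p1}, almost surely
\[
M(\h)=(1+o(1))\,V^{-1/2}\sqrt{2\ln k},\qquad k\to\infty.
\]
So no multiple of $\|\Vh\|_\infty$ is an upper function on $\mS$.

\paragraph{The earlier upper functions are not sharp.}
Corollary 1 of \citet{L16} concerns the minimum of the first two functions, with $\mh=\exp(-\sqrt{|\ln\alpha|})$, $\cA=\exp(\ln^2\alpha)$ and $\alpha\to0$. By the remarks above, $\Psi_\alpha$ is at most a constant times this minimum.

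Put $k=\lfloor\ln|\ln\alpha|\rfloor$ and $w=(ke^k)^{-p/2}$. Let $\h=(\mh e^{-k},\mh,\dots,\mh)$ on a set of measure $w$, and $\h=(\mh,\dots,\mh)$ elsewhere. This bandwidth has two level sets, and it belongs to the class of that corollary if $\cL\ge2(2b)^{d\tau}$. We have
\[
\psi^p(\h)\le C\mh^{-dp/2}\big[1+e^{kp/2}w\ln^{p/2}(e/w)\big]\le C\mh^{-dp/2},\qquad
\sigma(\h)\le1+C(\mh^de^{-k})^{\frac1p-\frac12}.
\]
Hence $\Psi_\alpha(\h)\le C\mh^{-d/2}$. On the other hand, the first function of \citet{L16} is at least $c\mh^{-d/2}\sqrt{|\ln\alpha|}$. The second is at least
\[
c\,\mh^{-d/2}\inf_rC_2(r,\tau,\cL)\big(1\vee k^{-1/2}e^{kp/(2r)}\big).
\]
The infimum tends to infinity with $k$, because $C_2(r,\tau,\cL)\to\infty$ as $r\to\infty$. Thus both conjectures, read as statements about the order of the upper function at every bandwidth, are false.

\section{Proof of Theorems \ref{t1}--\ref{t3}}\label{s3}

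We begin with three lemmas. Shifting $W$ by $f\in\bL_2(\bR^d)$ adds to $\xi_u(x)$ the function
\[
T_uf(x)=V_u^{-1}\int K\Big(\frac{t-x}{u}\Big)f(t)\,\rd t .
\]
Put $T_\h f(x)=T_{\h(x)}f(x)$.

$\mathbf 1^0.$ The first lemma states the Gaussian isoperimetric and concentration inequalities; see \citet{Led}.

\begin{lemma}\label{l1}
Let $F$ be a Borel functional on the continuous functions on $\bU\times\bar D$, with values in $[0,\infty]$. Suppose that $F(\cdot+Tf)\le F(\cdot)+\lambda\|f\|$ for all $f$. Let $z>0$.

\noindent I) If $\bP\{F(\xi)\le y\}\ge1/2$, then $\bP\{F(\xi)>y+\lambda z\}\le e^{-z^2/2}$.

\noindent II) If $F(\xi)<\infty$ almost surely, then $\bP\{\pm(F(\xi)-\bE F(\xi))>\lambda z\}\le e^{-z^2/2}$.
\end{lemma}

For $\e\le1$, call a set $\Pi\subset Q_\s\times\bar D$ \emph{$\e$-small} if any two of its points satisfy $|\ln(u_j/u_j')|\le\e$ and $|x_j-x_j'|\le\e e^{-s_j}$ for all $j$. For such points, a change of variables and Assumption \ref{a} give
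\begin{equation}\label{incr}
\bE[\eta_u(x)-\eta_{u'}(x')]^2\le C\e^{2\gamma}.
\end{equation}
The same bound holds for nearby points in neighbouring cells, so a continuous version exists. By Dudley's entropy bound, the oscillation of $\eta$ on an $\e$-small set has expectation at most $C\e^\gamma$. Lemma \ref{l1} now yields
\begin{equation}\label{osc}
\bP\big\{\operatorname{osc}_\Pi\eta>C\e^\gamma(1+z)\big\}\le e^{-z^2},\qquad
\bP\Big\{\sup_{u\in Q_\s}|\eta_u(0)|>C+z\Big\}\le e^{-z^2/2}.
\end{equation}

$\mathbf 2^0.$ The second lemma is a form of Kantorovich duality.

\begin{lemma}\label{l2}
Let $(\Omega,P)$ be a finite atomless measure space and $I$ a finite set. Let $Y_i\ge0$ be bounded measurable functions and $m_i\ge0$, $i\in I$. Then
\[
\sup\sum_{i}\int_{E_i}Y_i\,\rd P=\inf_{\lambda\in\bR_+^I}\Big\{\sum_i\lambda_im_i+\int\max_i(Y_i-\lambda_i)_+\,\rd P\Big\},
\]
where the supremum is over disjoint sets $E_i$ with $P(E_i)\le m_i$.
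\end{lemma}

\begin{proof}
As $(E_i)$ runs over all disjoint families, the vectors $\big((P(E_i))_i,\sum_i\int_{E_i}Y_i\,\rd P\big)$ form a compact convex set \citep{DWW}. Apply the minimax theorem to $\sum_i\int_{E_i}Y_i\,\rd P+\sum_i\lambda_i(m_i-P(E_i))$.
\end{proof}

We shall also use the following standard fact without mention. If $E$ is a subset of an atomless space, every Borel measure on $\bU$ of mass $P(E)$ is the image of $P|_E$ under some measurable map.

$\mathbf 3^0.$ The third lemma, proved in the Appendix, explains the role of $\sigma$.

\begin{lemma}\label{l3}
For every $\h\in\mS$,
\[
c\,\sigma(\h)\le\sup_{\g\sim\h}\ \sup_{\|f\|=1}\|T_\g f\|_p\le C\sigma(\h).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{t2}}

We view $M$ and $\Phi$ as the values of one assignment problem on two probability spaces. We split the scales into three zones. The coarse zone is negligible, the central zone obeys a law of large numbers, and the fine zone can be evaluated explicitly.

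\subsubsection{Notation}

Consider two atomless spaces $(\Omega,P)$, each carrying a process $(\zeta_u)_{u\in\bU}$:
\begin{align*}
(\Omega_1,P_1)&=(D,\mu), &\zeta_u&=\eta_u(x),\ \text{with the realization of $W$ fixed};\\
(\Omega_2,P_2)&=(D\times\mathfrak X,\mu\otimes\bP), &\zeta_u&=\eta_u(0).
\end{align*}
We identify a set $G\subset D$ with $G\times\mathfrak X\subset\Omega_2$. In $\Omega_2$ the coordinate $x$ provides independent randomization, so every coupling in \eqref{Phi} can be realized there.

Let $m$ be a Borel measure on $\bU$ of mass at most $1$. A measurable map $U:\Omega\to\bU\cup\{\dagger\}$ is \emph{admissible} if $P(U\in B)\le m(B)$ for all Borel $B\subset\bU$. All integrands below are taken to be zero where $U=\dagger$. Put
\[
M^p(m)=\sup_U\int V_U^{-p/2}|\zeta_U|^p\,\rd P_1,\qquad
\Phi^p(m)=\sup_U\int V_U^{-p/2}\big(|\zeta_U|\wedge\sqrt{2L_U}\big)^p\,\rd P_2,
\]
where $U$ runs over the admissible maps. If $m$ is the law of $\h$, every admissible map can be completed to one with law $m$. So these quantities agree with $M^p(\h)$ and $\Phi^p(\h)$. Letting $U$ depend on $x$ only, we get
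\begin{equation}\label{triv}
\Phi^p(m)\ge c\int V_u^{-p/2}\,m(\rd u).
\end{equation}

Let $k_\s=\lceil|\s|^{(p+2)/\gamma}\rceil$. Cut each cell $Q_\s$ into $k_\s^d$ \emph{tiles}, congruent in logarithmic coordinates. Enumerate all tiles as $\cT_i$, choose $u_i\in\cT_i$, and write $V_i=V_{u_i}$ and $L_i=L_{u_i}$. With $J=d+d(p+2)/\gamma$ we have
\begin{equation}\label{count}
\#\{i:L_i\le y\}\le Cy^J,\qquad \sum_{i:\,L_i\ge y}L_i^{-J-1}\le C/y,\qquad y\ge1.
\end{equation}
We can therefore fix disjoint Borel sets $D_i\subset D$ with $\mu(D_i)=cL_i^{-J-1}$. On both spaces define
\[
Z_u=|\zeta_u|\wedge\sqrt{2L_i}\quad(u\in\cT_i),\qquad Z_i=Z_{u_i},\qquad
B_i=\Big\{\sup_{u\in\cT_i}|Z_u^p-Z_i^p|>1/L_i\Big\}.
\]
For an integer $n$ put $n'=(2+\frac1{2p})n$, and define the three zones by
\[
I_0=\{i:L_i<n\},\qquad I_1=\{i:n\le L_i\le n'\},\qquad I_2=\{i:L_i>n'\}.
\]
Note that
\begin{equation}\label{weight}
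V_i^{-p/2}\le e^{np+n/4}\quad\text{and}\quad V_i\le e^{-n},\qquad i\in I_1.
\end{equation}
Finally, set $A=2J+4$ and
\[
G_n=D\setminus\bigcup_{i\in I_2}D_i,\qquad
\phi_\lambda=\max_{i\in I_1}\big(V_i^{-p/2}Z_i^p-\lambda_i\big)_+,\quad\lambda\in\bR_+^{I_1}.
\]
By \eqref{count}, $\mu(G_n)\ge1-C/n$.

\subsubsection{Auxiliary lemma}

The next lemma, proved in the Appendix, contains everything we need to know about the noise. It does not involve $m$, which is why the final estimate is uniform.

\begin{lemma}\label{l4}
Almost surely there is a finite random $n_0$ with the following properties. If $L_i\ge n_0$, then
\begin{itemize}
\item[(a)] $\eta_u^2(x)\le2L_i+C\ln L_i$ for all $u\in\cT_i$ and $x\in D$,
\end{itemize}
and, on both spaces,
\begin{itemize}
\item[(b)] $P(B_i)\le V_i^2$;
\item[(c)] $P(Z_i^2\ge2y)\le L_i^Ae^{-y}$ for all $y\ge0$;
\item[(d)] $P(D_i\cap\{Z_i^2\ge2y\})\ge L_i^{-A}e^{-y}$ for $0\le y\le L_i-A\ln L_i$.
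\end{itemize}
If $n\ge n_0$, $G\in\{D,G_n\}$ and $\lambda\in\bR_+^{I_1}$, then
\begin{itemize}
\item[(e)] $\big|\int_G\phi_\lambda\,\rd P_1-\mu(G)\int\phi_\lambda\,\rd P_2\big|\le e^{np}/n$.
\end{itemize}
\end{lemma}

\subsubsection{Proof of the theorem}

Put $\delta_n=(\ln n)/n$. We show that, after enlarging $n_0$ independently of $m$,
\begin{equation}\label{key}
|M^p(m)-\Phi^p(m)|\le C\delta_ne^{np}\qquad\text{whenever }n\ge n_0\text{ and }\Phi(m)\le e^n .
\end{equation}
Fix such $n$ and $m$, and let $m_i=m(\cT_i)$. By \eqref{triv},
\begin{equation}\label{mass}
\sum_im_iV_i^{-p/2}\le Ce^{np}.
\end{equation}
Write $X\approx Y$ if $X\le(1+C\delta_n)Y+Ce^{np}/n$ and the same holds with $X$ and $Y$ exchanged.

\smallskip
$1^0$. \emph{Coarse zone.} By (a) and the continuity of $\eta$, we have $\eta_u^2(x)\le Cn$ on all tiles of $I_0$ once $n$ is large. These tiles contribute at most $C(ne^n)^{p/2}\le e^{np}/n$ to $M^p(m)$, and likewise to $\Phi^p(m)$.

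On the other tiles, $V_u/V_i$ and $L_u/L_i$ equal $1+O(1/n)$. On $\Omega_1$, (a) also gives $Z_u\le|\zeta_u|\le(1+C\delta_n)Z_u$. Therefore $M^p(m)\approx\mathcal W_1$ and $\Phi^p(m)\approx\mathcal W_2$, where
\[
\mathcal W_k=\sup_U\sum_{i\in I_1\cup I_2}V_i^{-p/2}\int_{\{U\in\cT_i\}}Z_U^p\,\rd P_k,\qquad k=1,2 .
\]

$2^0$. \emph{Central zone.} For $i\in I_1$, replace $Z_U^p$ by $Z_i^p$ on $\{U\in\cT_i\}$. By (b), \eqref{count}, \eqref{weight} and \eqref{mass}, the total error for any admissible $U$ is at most
\[
\sum_{i\in I_1}V_i^{-p/2}\big[m_i/L_i+(2L_i)^{p/2}V_i^2\big]\le Ce^{np}/n .
\]
After this replacement only the sets $E_i=\{U\in\cT_i\}$ matter, and any disjoint sets with $P(E_i)\le m_i$ can occur. Put
\[
\Sigma_1=\inf_\lambda\Big\{\sum_{i\in I_1}\lambda_im_i+\int\phi_\lambda\,\rd P_2\Big\}.
\]
Apply Lemma \ref{l2} and (e) with $G=D$. On either space, the tiles of $I_1$ then contribute at most $\Sigma_1+Ce^{np}/n$.

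Next apply them with $G=G_n$, and note that
\[
\inf_\lambda\Big\{\sum_{i\in I_1}\lambda_im_i+\mu(G_n)\int\phi_\lambda\,\rd P_2\Big\}\ge\mu(G_n)\Sigma_1 .
\]
On either space we obtain an admissible map that uses only the tiles of $I_1$, equals $\dagger$ outside $G_n$, and contributes at least $(1-C/n)\Sigma_1-Ce^{np}/n$.

\smallskip
$3^0$. \emph{Fine zone.} Let $i\in I_2$ and $m_i>0$. Since $L_i>n'$, \eqref{mass} gives
\[
m_i\le Ce^{np-pL_i/2}\le Ce^{-pL_i/(8p+2)}\le CV_i^{1/10}.
\]
Hence $y_i=-\ln(m_i\vee V_i)$ lies in $[L_i/11,L_i]$ for large $n$. Put $y_i^\pm=y_i\pm(A+1)\ln L_i$. We claim that on both spaces, for every admissible $U$,
\begin{equation}\label{fine}
\int_{\{U\in\cT_i\}}Z_U^p\,\rd P\le(1+C\delta_n)\,m_i(2y_i)^{p/2}.
\end{equation}
If $m_i\le V_i$, then $y_i=L_i$ and the claim follows from the definition of $Z_u$. Otherwise $m_i=e^{-y_i}$. By (b) and (c), the set $B_i\cup\{Z_i^2\ge2y_i^+\}$ has measure at most $V_i^2+m_i/L_i\le2m_i/L_i$. On this set we use $Z_U^p\le(2L_i)^{p/2}\le Cy_i^{p/2}$. Outside it we use $Z_U^p\le(2y_i^+)^{p/2}+1/L_i$. This proves \eqref{fine}.

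Conversely, by (b) and (d),
\[
P\big(D_i\cap\{Z_i^2\ge2y_i^-\}\setminus B_i\big)\ge L_i(m_i\vee V_i)-V_i^2\ge m_i .
\]
Choose a subset of measure $m_i$, and let $U$ map it onto the measure $m|_{\cT_i}$. On this subset
\[
Z_U^p\ge(2y_i^-)^{p/2}-1/L_i\ge(1-C\delta_n)(2y_i)^{p/2}.
\]

$4^0$. \emph{Conclusion.} The sets $G_n$ and $D_i$, $i\in I_2$, are disjoint. The maps built in $2^0$ and $3^0$ thus combine into one admissible map. With $\Sigma_2=\sum_{i\in I_2}m_iV_i^{-p/2}(2y_i)^{p/2}$, we get
\[
M^p(m)\approx\mathcal W_1\approx\Sigma_1+\Sigma_2\approx\mathcal W_2\approx\Phi^p(m).
\]
Since $\Phi^p(m)\le e^{np}$, this proves \eqref{key}.

If $e^{n_0}\le\Phi(m)<\infty$, take $n=\lceil\ln\Phi(m)\rceil$ in \eqref{key}. This gives $|M(m)/\Phi(m)-1|\le C\delta_n$, which is the required estimate. If $\Phi(\h)<e^{n_0}$, take $n=n_0$. Then $M(\h)\le Ce^{n_0}$, while $\Phi(\h)\ge c$, so the estimate holds with $R$ depending only on $n_0$.

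Finally, suppose that $\Phi(\h)=\infty$. Let $m^{(k)}$ be the restriction of the law of $\h$ to $\{L_u\le k\}$. The numbers $\Phi(m^{(k)})$ are finite and tend to infinity, by monotone convergence. Hence $M(\h)\ge M(m^{(k)})\to\infty$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $R_0$ be a median of $R$.

$1^0$. Let $\mathrm H$ be a countable set on which $\Phi$ is finite. By \eqref{triv}, $\sigma$ is finite there too. Put
\[
\Gamma=\sup_{\h\in\mathrm H}\frac{\big[\|\xi_\h\|_p-(1+R_0\delta(\h))\Phi(\h)\big]_+}{\sigma(\h)} .
\]
Theorem \ref{t2} gives $\bP\{\Gamma=0\}\ge1/2$. By Lemma \ref{l3}, Lemma \ref{l1} applies with $\lambda=C$. Hence $\bP\{\Gamma>Cz\}\le e^{-z^2/2}$ for all $z>0$.

For $\kappa>0$ let $\Psi=(1+R_0\delta)\Phi+\kappa\sigma\sqrt{\ln(\sigma/\alpha)}$. Then
\[
\sup_{\h\in\mathrm H}\big[\|\xi_\h\|_p-\Psi(\h)\big]_+
\le\sup_{t\ge1}t\Big[\Gamma-\kappa\sqrt{\ln(t/\alpha)}\Big]_+
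\le\alpha\,\Gamma e^{\Gamma^2/\kappa^2}\,\mathbf 1\{\Gamma\ge\kappa\}.
\]
Indeed, the bracket is positive only if $t\le\alpha e^{\Gamma^2/\kappa^2}$, and this forces $\Gamma\ge\kappa$. By the tail bound, the $q$-th moment of the right side is at most $\alpha^q$ when $\kappa$ is a large enough constant. This proves the first assertion.

$2^0$. Let $y=\sup_{\g\sim\h}\Psi(\g)$; we may assume $y<\infty$. Since $M(\h)$ is a supremum over a countable set, \eqref{obj} and Jensen's inequality give
\begin{equation}\label{low}
\bE[M(\h)-y]_+\le\alpha .
\end{equation}
Theorem \ref{t2} then shows that $\Phi(\h)<\infty$, and that $M(\h)\ge(1-R_0\delta(\h))\Phi(\h)$ with probability at least $1/2$. The second assertion follows from \eqref{low}. \qed

\subsection{Proof of Theorem \ref{t1}}

$1^0$. By Theorem \ref{t3} and Proposition \ref{p1}, the first assertion follows once we show that $\sigma\sqrt{\ln\sigma}\le C\psi$. Put $\sigma_\s=v_\s^{-1/2}(m_\s\wedge v_\s)^{1/p}$, so that $\ln\sigma_\s\le|\s|/2$. For $0<v\le w\le1$ we have $w\ln^{p/2}(e/w)\ge cv\ln^{p/2}(e/v)$. Therefore, for every $\s$,
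\[
\psi^p\ge v_\s^{-p/2}m_\s\ell_\s^{p/2}\ge c\,\sigma_\s^p|\s|^{p/2}.
\]
This gives the required bound.

$2^0$. Let $y<\infty$ be as in \eqref{low}. If $\Phi(\h)$ exceeds a suitable constant, Theorem \ref{t3} gives $y+2\alpha\ge\Phi(\h)/2$. Otherwise we use \eqref{low} in the form $y+\alpha\ge\bE\|\xi_\h\|_1\ge c$. In both cases, Proposition \ref{p1} yields
\begin{equation}\label{low2}
y+2\alpha\ge c\psi(\h)\ge c\sigma(\h).
\end{equation}

By Lemma \ref{l3}, there are $\g\sim\h$ and $f$ with $\|f\|=1$ and $\rho=\|T_\g f\|_p\ge c\sigma(\h)$. The variable $N=\int f\,\rd W$ is standard normal, and $\bE[\xi_\g(x)\mid N]=NT_\g f(x)$. By the conditional Jensen inequality, $\bE[M(\h)\mid N]\ge\rho|N|$. With $z=y_+/\rho$, \eqref{low} therefore gives
\[
\alpha\ge\rho\,\bE[|N|-z]_+\ge ce^{-z^2}.
\]
Thus $\sqrt{|\ln\alpha|}\le z+C$, and so $\sigma(\h)\sqrt{|\ln\alpha|}\le Cy_++C\sigma(\h)$. Together with \eqref{low2}, this proves the second assertion. \qed

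\section{Appendix}

\subsection{Proof of Lemma \ref{l3}}

$1^0$. \emph{Upper bound.} We use a maximal function, as \citet{L16} does in the isotropic case. Since $\sigma$ depends only on the law, it suffices to treat $\g=\h$. Let $\|f\|=1$, and put
\[
R_\s=\prod_j[-ae^{-s_j},ae^{-s_j}],\qquad A_\s(x)=v_\s^{-1}\int_{x+R_\s}|f(t)|\,\rd t,\qquad f^*=\sup_\s A_\s .
\]
For $u\in Q_\s$ we have $|T_uf|\le CA_\s$. The maximal operator over rectangles with sides parallel to the axes is bounded on $\bL_2(\bR^d)$ \citep{JMZ}. Hence $\|f^*\|\le C$, which settles the case $p\le2$.

Let $p>2$ and $a_\s=v_\s^{1/2}\sup_xA_\s(x)$. For any points $x_\s$, the functions $v_\s^{-1/2}\mathbf 1_{x_\s+R_\s}$ have scalar products at most $Ce^{-|\s-\s'|/2}$. By Schur's test, their Gram matrix has norm at most $C$. Consequently $\sum_\s a_\s^2\le C$.

Let $\Lambda_\s=\h^{-1}(Q_\s)$. If $m_\s\le v_\s$, then
\[
\int_{\Lambda_\s}A_\s^p\,\rd\mu\le m_\s v_\s^{-p/2}a_\s^p\le C\sigma^p(\h)a_\s^2 .
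\]
If $m_\s>v_\s$, then $v_\s^{1-p/2}\le\sigma^p(\h)$, and
\[
\int_{\Lambda_\s}A_\s^p\,\rd\mu\le\big(a_\s v_\s^{-1/2}\big)^{p-2}\int_{\Lambda_\s}(f^*)^2\,\rd\mu\le C\sigma^p(\h)\int_{\Lambda_\s}(f^*)^2\,\rd\mu .
\]
Summing over $\s$ gives $\|T_\h f\|_p\le C\sigma(\h)$.

\smallskip
$2^0$. \emph{Lower bound.} Let $k$ be a large constant integer. Cut $Q_\s$ into $k^d$ parts, congruent in logarithmic coordinates. Choose a part $Q_\s'$ with $\mu\{\h\in Q_\s'\}\ge k^{-d}m_\s$, and a point $u_\s\in Q'_\s$. For each $\s$, partition $D$ into congruent boxes whose $j$-th side lies between $ce^{-s_j}$ and $e^{-s_j}/k$. For such a box $B$, with centre $x_B$, put
\[
f_{\s,B}(t)=V_{u_\s}^{-1/2}K\big((t-x_B)/u_\s\big).
\]
Then $\|f_{\s,B}\|=1$. By \eqref{incr}, if $k$ is large enough,
\begin{equation}\label{box}
T_uf_{\s,B}(x)=V_u^{-1/2}\,\bE[\eta_u(x)\eta_{u_\s}(x_B)]\ge\tfrac12v_\s^{-1/2},\qquad u\in Q_\s',\ x\in B .
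\end{equation}
Some $\g\sim\h$ takes values in $Q'_\s$ on a subset of $B$ of measure $\mu(B)\wedge k^{-d}m_\s$. For it, $\|T_\g f_{\s,B}\|_p\ge cv_\s^{-1/2}(m_\s\wedge v_\s)^{1/p}$.

It remains to bound the supremum in the lemma from below by a constant. Take finitely many cells with $m_\s>0$ and total mass at least $1/2$, and treat them one by one. Suppose that the unused part $E$ of $D$ has measure at least $1/2$. Select the $\lceil m_\s/v_\s\rceil$ boxes of the $\s$-th partition that meet $E$ in the largest measure, or all the boxes if there are fewer. They contain a subset of $E$ of measure $c_0m_\s$, where $c_0\le k^{-d}\wedge\frac12$ is a small constant. Let $\g$ take values in $Q'_\s$ on this subset. The unused part keeps measure at least $1/2$, so the procedure can continue. At the end, complete $\g$ to a rearrangement of $\h$.

Let $f=\sum\pm v_\s^{1/2}f_{\s,B}$, where the sum is over all selected pairs $(\s,B)$ and the signs are independent and symmetric. The mean of $\|f\|^2$ is at most $\sum_\s(m_\s+v_\s)\le C$. By \eqref{box}, the mean of $|T_\g f(x)|$ is at least $1/2$ on a set of measure at least $c_0/2$. Hence $\|T_\g f\|_p\ge\|T_\g f\|_1\ge c\|f\|>0$ for some choice of signs. \qed

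\subsection{Proof of Lemma \ref{l4}}

We use the Borel--Cantelli lemma throughout, together with $\sum_iL_i^{-J-1}<\infty$. We consider only large $L=L_i$.

\smallskip
$1^0$. \emph{Assertions (a) and (b).} Let $\cT_i\subset Q_\s$. Cover $D$ by at most $CL^Je^L$ boxes with sides at most $e^{-s_j}/k_\s$. The product of $\cT_i$ with any of these boxes is $(1/k_\s)$-small, and $k_\s^{-\gamma}\le CL^{-p-2}$. By \eqref{osc}, the oscillation of $\eta$ on such a product exceeds $L^{-p-1}$ with probability at most $e^{-cL^2}$. When it does not, the oscillation of $Z^p$ is at most $p(2L)^{(p-1)/2}L^{-p-1}\le1/L$.

This proves (b) on $\Omega_2$. The bounds $CL^Je^{L-cL^2}$ are summable over $i$. So almost surely $B_i$ is empty in $\Omega_1$ for all large $L_i$.

The probability that $\eta_{u_i}^2>2L+(4J+2)\ln L$ at the centre of one of the boxes is at most $CL^{-J-1}$. Combined with the oscillation bound, this gives (a).

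\smallskip
$2^0$. \emph{Assertions (c) and (d).} A standard normal variable $N$ satisfies
\[
c(1+y)^{-1/2}e^{-y}\le\bP\{N^2\ge2y\}\le e^{-y},\qquad y\ge0.
\]
This gives both assertions on $\Omega_2$.

On $\Omega_1$, Markov's inequality shows that $\mu\{Z_i^2\ge2y\}>L^{J+2}e^{-y}$ has probability at most $L^{-J-2}$. Sum this over the integers $y\in[0,L]$ and over $i$. Assertion (c) then follows for all real $y$, by monotonicity and because $Z_i^2\le2L$.

For (d), let $y$ be an integer in $[0,L-A\ln L+1]$, and put $X=\mu(D_i\cap\{\eta_{u_i}^2\ge2y\})$. Then
\[
\bE X\ge cL^{-J-3/2}e^{-y}\ge cL^{J+5/2}V_i .
\]
The variables $\eta_{u_i}(x)$ and $\eta_{u_i}(x')$ are independent unless $(x-x')/u_i\in[-2a,2a]^d$. Hence $\operatorname{Var}X\le CV_i\,\bE X$, and Chebyshev's inequality gives $\bP\{X<\bE X/2\}\le CL^{-J-5/2}$. This bound is summable over $y$ and $i$. Since $\bE X/2\ge eL^{-A}e^{-y}$, assertion (d) follows for real $y$ as well.

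\smallskip
$3^0$. \emph{Assertion (e).} Put $X_\lambda=\int_G\phi_\lambda\,\rd P_1$. The law of $(\eta_u(x))_{u\in\bU}$ does not depend on $x$, so $\bE X_\lambda=\mu(G)\int\phi_\lambda\,\rd P_2$.

A shift of $W$ by $f$ changes $Z_i(x)$ by at most $V_i^{1/2}|T_{u_i}f(x)|$. By Young's inequality, $\|T_{u_i}f\|_1\le\|T_{u_i}f\|_2\le C\|f\|$. In view of \eqref{count} and \eqref{weight}, the shift changes $X_\lambda$ by at most
\[
C\sum_{i\in I_1}V_i^{-p/2}L_i^{(p-1)/2}V_i^{1/2}\|f\|\le n^Ce^{np-n/4}\|f\| .
\]
Lemma \ref{l1} therefore gives
\[
\bP\big\{|X_\lambda-\bE X_\lambda|>e^{np}/(2n)\big\}\le2\exp\big(-n^{-C}e^{n/2}\big).
\]
It suffices to consider coordinates $\lambda_i\le(2n')^{p/2}e^{np+n/4}$, since larger values give the same $\phi_\lambda$. Moreover $|\phi_\lambda-\phi_{\lambda'}|\le\max_i|\lambda_i-\lambda_i'|$. A grid of mesh $e^{np}/(4n)$ in this cube has at most $\exp(Cn^{J+1})$ points. The union bound over the grid and the two sets $G$ is summable in $n$, which proves (e). \qed

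\subsection{Proof of Proposition \ref{p1}}

Let $m$ be the law of $\h$. Since $\Phi(\h)\ge c\|\Vh\|_p$ and $\psi(\h)\ge\|\Vh\|_p$, it suffices to prove the second assertion.

\smallskip
$1^0$. \emph{Upper bound.} For $u\in Q_\s$ we have
\[
|\eta_u(0)|\wedge\sqrt{2L_u}\le\sqrt{2\ell_\s}+C+Y_\s .
\]
Here $Y_\s=0$ if $m_\s\le v_\s$. Otherwise $Y_\s=[\sup_{u\in Q_\s}|\eta_u(0)|-C-\sqrt{2\ell_\s}]_+$, and \eqref{osc} gives $\bE Y_\s^p\le Ce^{-\ell_\s}\le Cm_\s$. For any coupling, Minkowski's inequality now bounds the expression in \eqref{Phi} by
\[
\sqrt2\,\psi(\h)+C\|\Vh\|_p+C\Big(\sum_\s v_\s^{-p/2}m_\s\Big)^{1/p}\le\sqrt2\,\psi(\h)+C\|\Vh\|_p .
\]

$2^0$. \emph{Lower bound.} For $u\in Q_\s$ and $u'\in Q_{\s'}$,
\[
|\bE\,\eta_u(0)\eta_{u'}(0)|\le C\prod_j\frac{u_j\wedge u'_j}{\sqrt{u_ju'_j}}\le Ce^{-|\s-\s'|/2}.
\]
Choose $k=k(\e)$ so that the sum of these bounds over $\s'\in\s+k\mathbb Z^d$, $\s'\ne\s$, is at most $\e$. Let $S$ be a finite set of indices with $m_\s>0$. Split it into the residue classes $S_1,\dots,S_{k^d}$ modulo $k$. Fix a probability vector $(\pi_l)$ with
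\[
\pi_l\ge(1-\e)\sum_{\s\in S_l}m_\s+\e k^{-d}.
\]
Draw an index $l$ with law $(\pi_l)$ and, for each $\s\in S$, a point $u_\s$ with law $m(\cdot\mid Q_\s)$. All these draws are independent of each other and of $W$.

Given the draws, the covariance matrix of $(\eta_{u_\s}(0))_{\s\in S_l}$ dominates $(1-\e)$ times the identity, by diagonal dominance. On an extension of the probability space we can therefore write
\[
\eta_{u_\s}(0)=\sqrt{1-\e}\,\chi_\s+\chi'_\s,\qquad\s\in S_l .
\]
Conditionally on the draws, the $\chi_\s$ are independent standard normal variables, and $\chi'$ is a centred Gaussian vector independent of them, with variances $\e$.

Run through $S_l$ in a fixed order. Stop at the first $\s$ with $|\chi_\s|>t_\s$ and put $U=u_\s$; if there is no such $\s$, put $U=\dagger$. We choose the non-random thresholds $t_\s$ so that, given $l$, the probability of stopping at $\s$ is $w_\s=(1-\e)^2m_\s/\pi_l$. This is possible because $\sum_{\s\in S_l}w_\s\le1-\e$. The same inequality gives
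\[
\bP\{|\chi_\s|>t_\s\}\le w_\s/\e\le k^d\e^{-2}m_\s,\qquad\text{hence}\qquad t_\s\ge\sqrt{2\ell_\s}-C_\e .
\]
The stopping rule is independent of the points $u_\s$. So the law of $U$ on $\bigcup_{\s\in S}Q_\s$ equals $(1-\e)^2m$, and $U$ can be completed to have law $m$.

When we stop at $\s$, we have $L_U\ge\ell_\s-1$, and therefore
\[
|\eta_U(0)|\wedge\sqrt{2L_U}\ge\sqrt{2(1-\e)\ell_\s}-C_\e-|\chi'_\s| .
\]
Given the draws, $\chi'$ is independent of the stopping rule. Apply Minkowski's inequality and let $S$ increase. We obtain
\[
\Phi(\h)\ge(1-\e)^{\frac2p+\frac12}\sqrt2\,\psi(\h)-C_\e\|\Vh\|_p .
\]
Since $\e$ is arbitrary, the proposition follows. \qed

\subsection{Proof of Corollary \ref{c1}}

Put $p'=rp/(r-p)$ and $H=\|\Vh\|_{p'}$. Then $1\le v^{1/2}H$, and for every $\s$ with $m_\s>0$,
\[
v_\s^{-1/2}(m_\s\wedge v_\s)^{1/p}\le v_\s^{-1/2}m_\s^{1/p'}v_\s^{1/r}\le Cv^{1/r}H .
\]
This bounds $\sigma(\h)$ as required; recall that $\sigma\equiv1$ for $p\le2$. It remains to bound $\psi(\h)$.

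For the first assertion, H\"older's inequality gives $\psi(\h)\le H\big(\sum_\s m_\s\ell_\s^{r/2}\big)^{1/r}$. We conclude with the inequality
\begin{equation}\label{elem}
w\ln^{r/2}(e/w)\le e\,[r/(1-\tau)]^{r/2}w^\tau,\qquad 0<w\le1.
\end{equation}

For the second assertion, put $z_\s=Hv_\s^{1/2}$, so that $m_\s\le1\wedge z_\s^{p'}$. Use \eqref{elem} with $p$ in place of $r$ and $\tau=(p+p')/(2p')$. This gives
\[
\psi^p(\h)\le C_rH^p\sum_{\s:\,m_\s>0}\big(z_\s^{-p}\wedge z_\s^{(p'-p)/2}\big).
\]
For an isotropic bandwidth only the indices $\s=(j,\dots,j)$ occur. The numbers $z_\s$ then lie in a geometric progression of ratio $e^{-d/2}$, so the sum is at most $C_r$. \qed

\end{document}
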